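# A short proof that optimal energy bounds imply strong locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Tanimoto and Weiner proved that a primary chiral field of dimension $d>1$ with an energy bound of degree $d-1$ satisfies a local energy bound, that local energy bounds imply strong locality, and that this applies to the unitary $\mathcal W_3$ vertex operator algebras. We give a short proof of all three statements. For strong locality, we multiply a smeared field by a cutoff in the local energy that preserves smooth vectors. The product is bounded, so its formal commutation relations hold strongly. This needs a local bound on only one of the two fields, of any degree. The main estimate for $\mathcal W_3$ follows from one Virasoro commutator and the Cauchy–Schwarz inequality.

## 1. The theorem

### Setting

We use the setting of [CTW]. Let $V=\bigoplus_{n\in h+\mathbb N_0}V_n$, with $h\ge0$, be an inner product space carrying a unitary representation $\{L_k\}$ of the Virasoro algebra with central charge $c$, where $V_n=\ker(L_0-n)$. No vacuum is assumed. Let $\mathcal H$ be the completion of $V$. The space $\mathcal D=C^\infty(L_0)$ is a Fréchet space with norms $\|\Psi\|_s=\|(L_0+1)^s\Psi\|$.

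All fields are hermitian. Thus a *field* is a sequence of operators $\phi_k$ on $V$ with $[L_0,\phi_k]=-k\phi_k$ and $\langle\phi_k\Phi,\Psi\rangle=\langle\Phi,\phi_{-k}\Psi\rangle$. It is

- *primary of dimension* $d\in\mathbb N$ if $[L_j,\phi_k]=((d-1)j-k)\phi_{j+k}$;
- *energy-bounded* if $\|\phi_k\Psi\|\le C(1+|k|)^r\|\Psi\|_s$ for some $C,r,s\geq 0$;
- *linearly energy-bounded* if one can take $s=1$, as one can for $\{L_k\}$ [GW].

For a smooth function $f$ on $S^1=\mathbb R/2\pi\mathbb Z$, let $\hat f_k$ be its Fourier coefficients and $\operatorname{av}(f)=\hat f_0$ its mean. If $\phi$ is energy-bounded, then $\phi(f)=\sum_k\hat f_k\phi_k$ maps $\mathcal D$ into itself, and $\phi(f)\Psi$ depends continuously on $f$. We write $T(f)=\sum_k\hat f_kL_k$. For an open interval $I\subset S^1$, let $\mathcal A_\phi(I)$ be the von Neumann algebra generated by the closures of the $\phi(f)$ with $f\in C_c^\infty(I)$.

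Two energy-bounded fields $\phi,\psi$ are *relatively local* if $[\phi(f),\psi(u)]=0$ on $\mathcal D$ whenever $f,u$ have disjoint supports. This is equivalent to locality as formal series [CKLW, Appendix A]. They are *strongly relatively local* if $\mathcal A_\phi(I)$ and $\mathcal A_\psi(J)$ commute whenever $I\cap J=\emptyset$. A simple unitary vertex operator algebra (VOA) is *strongly local* if its vertex operators are energy-bounded and generate commuting von Neumann algebras on disjoint intervals.

### Statement

Let $\phi$ be primary of dimension $d>1$, and put $p=d-1$. We say that $\phi$ satisfies an *optimal energy bound* if, for some $C,b>0$,
$$\|\phi_0\Psi\|\le C\,\|(L_0+b)^p\Psi\|\qquad(\Psi\in V).\tag{1}$$
We say that $\phi$ satisfies a *local energy bound* if it is energy-bounded and, for each smooth $g\ge0$, there is a polynomial $P$ with
$$\|\phi(g^p)\Psi\|\le\|P(T(g))\Psi\|\qquad(\Psi\in\mathcal D).$$

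**Theorem 1.**

**(a)** *The optimal bound (1) implies a local energy bound. More precisely, for smooth $g\ge0$ and $\Psi\in\mathcal D$,*
$$\|\phi(g^p)\Psi\|\le C\,\|(T(g)+r_g+\delta_g)^p\Psi\|,\tag{2}$$
*where*
$$r_g=\frac c{24}\operatorname{av}\Big(\frac{g'^2}{g}-g\Big),\qquad \delta_g=\frac{b+c/24}{\operatorname{av}(1/g)},$$
*and $g'^2/g$ is read as $0$ where $g=0$. If $g$ has a zero, then $\delta_g=0$ and $r_g=-\min\operatorname{Sp}T(g)$.*

**(b)** *Suppose that $\phi$ satisfies a local energy bound. Then $\phi$ is strongly relatively local to every energy-bounded primary field that is relatively local to it. Moreover, $\phi(g^p)$ is essentially self-adjoint on $\mathcal D$ for every smooth $g\ge0$.*

**(c)** *A simple unitary VOA is strongly local if it is generated by Virasoro fields, currents, and primary fields satisfying optimal or local energy bounds.*

**(d)** *In every unitary lowest weight representation of the $\mathcal W_3$-algebra, the field $W$ satisfies an optimal energy bound. Hence the simple VOA $\mathcal W_{3,c}$ is strongly local whenever it is unitary.*

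Here a *Virasoro field* is a quasi-primary vertex operator whose modes satisfy the Virasoro relations, and a *current* is a primary vertex operator of dimension $1$. The VOA $\mathcal W_{3,c}$ is unitary for all $c\ge2$ [CTW2].

### Previous work

Strong locality under linear energy bounds follows from the commutator theorem of Driessler and Fröhlich [DF]; see [CKLW, Theorem 8.3]. Apart from the extensions listed below, Theorem 1 is due to Carpi, Tanimoto and Weiner. In the arXiv numbering of [CTW], part (a) is Proposition 3.2, part (b) is Theorem 3.5 with Lemma 3.6, part (c) is Theorem 3.7, and part (d) is Section 4.3.

Their Proposition 3.2 is stated with the constant $-\min\operatorname{Sp}T(g)$ for all $g\ge0$, and proved for $g$ supported in an interval. For $g>0$ a larger constant is needed in general: take $g=1$ and a lowest weight vector not killed by $\phi_0$.

I know of no other proof of the theorem. The 2026 preprint [OAI] proves strong locality of strongly rational unitary VOAs by establishing optimal bounds and invoking [CTW, Theorem 3.7]. It also cites a correction to [CTW], which I have not seen and do not use. Henriques and Tener [HT] use the semigroup of annuli to show that strong locality is equivalent to several boundedness conditions; optimal energy bounds are not on their list.

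### What is new

The contribution is a simpler proof.

| Step | In [CTW] | Here |
|---|---|---|
| Local bound implies strong locality | The Driessler–Fröhlich theorem for a power of $T(g_1+g_2)+q$; an auxiliary conformal net; a separate argument for currents and Virasoro fields | One cutoff argument for all fields (Proposition 2) |
| Cubic bound on $\sum_k L_{-k}L_k$ | Oscillator representations, their non-unitary deformations, the Kac determinant, and continuity in $(c,h)$ | One commutator and Cauchy–Schwarz (Lemma 3) |
| Passing from one mode to the zero mode | A construction with finitely many diffeomorphisms, followed by a further conjugation | One conjugation and an average over rotations |
| Optimal bound implies local bound | Conjugation by diffeomorphisms, the quantum energy inequality of [FH], and a continuity theorem for $T(g)$ | The same conjugation with an explicit constant, so neither theorem is needed |

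The proof also gives slightly more. In (b) only one of the two fields needs a local bound, and its degree is arbitrary; [CTW] requires both fields to have one, of optimal degree. In (d) the restriction $c\ge1$ of [CTW] disappears. We do not treat the separate results of [CTW, Section 4.4] on the failure of strong additivity.

Several ideas are borrowed, and are reproved where they occur.

- The conjugation in Section 3, the reduction to test functions $g^p$, and the recursion for $W_1$ are from [CTW]. The constant $r_g$ is computed as in [FH].
- Commutation with $e^{itK}$ is obtained as in [CTW, Lemma 3.6], following [TL]. Smoothing by rotations is as in [CKLW, Lemma 6.5].
- Making a field bounded by a localized damping factor is in the spirit of [Te] and [HT], where the damping comes from annuli.

## 2. Background

We use three standard facts. Each is also used as background in [CTW].

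**(F1)** [TL, Section 2]. Let $K=\kappa(g)$, where $\kappa$ is a linearly energy-bounded field and $g$ is real. Then $K$ is essentially self-adjoint on $\mathcal D$, and $e^{itK}$ preserves $\mathcal D$. For $\Psi\in\mathcal D$, the map $t\mapsto e^{itK}\Psi$ is differentiable in the topology of $\mathcal D$.

**(F2)** [GW], [TL], [FH, Proposition 3.1], [CKLW, Proposition 6.4]. For each orientation-preserving diffeomorphism $\gamma$ of $S^1$ there is a unitary $U$ with $U\mathcal D=\mathcal D$ such that
$$U\phi(f)U^*=\phi\big((\gamma'^{\,d-1}f)\circ\gamma^{-1}\big),$$
$$U\tilde T(f)U^*=\tilde T\big((\gamma'f)\circ\gamma^{-1}\big)-\tfrac c{12}\operatorname{av}(f\,S\gamma).$$
Here $\phi$ is any energy-bounded primary field of dimension $d$, $\tilde T(f)=T(f)-\frac c{24}\operatorname{av}(f)$, and $S\gamma=(\gamma''/\gamma')'-\frac12(\gamma''/\gamma')^2$ is the Schwarzian derivative in the angle variable.

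**(F3)** [CKLW, Propositions 6.1 and 6.3, Theorem 8.1]. In a simple unitary VOA, Virasoro fields and currents are linearly energy-bounded. The VOA is strongly local if it is generated by energy-bounded quasi-primary fields, any two of which (equal or not) are strongly relatively local.

## 3. The local bound: proof of (a)

The identity $pk\,\phi_k=[L_k,\phi_0]$ and the linear bound for $L_k$ show that $\phi$ is energy-bounded. The bound (1) extends to $\mathcal D$ by continuity.

First let $g>0$, and put $N=\operatorname{av}(1/g)$. The map $\theta\mapsto\int_0^\theta dt/(Ng(t))$ is a diffeomorphism of $S^1$. Its inverse $\gamma$ satisfies $\gamma'=Ng\circ\gamma$, so $\gamma''/\gamma'=Ng'\circ\gamma$ and
$$-\operatorname{av}(S\gamma)=\tfrac12\operatorname{av}\big((Ng'\circ\gamma)^2\big)=\tfrac N2\operatorname{av}(g'^2/g).$$
Hence (F2) with $f=1$ gives
$$U\phi_0U^*=N^p\phi(g^p),\qquad U\big(L_0-\tfrac c{24}\big)U^*=N\big(T(g)+r_g\big).\tag{3}$$
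Apply (1) to $U^*\Psi$. The factors $N^p$ cancel, and we obtain (2).

Now let $g\ge0$. For all real $t$ we have
$$0\le g(\theta+t)\le g(\theta)+tg'(\theta)+\tfrac12t^2\|g''\|_\infty,$$
so $g'^2\le2\|g''\|_\infty\,g$. Thus $r_g$ is finite. By monotone convergence, $r_{g+\varepsilon}\to r_g$ and $\delta_{g+\varepsilon}\to\delta_g$ as $\varepsilon\downarrow0$. Also $(g+\varepsilon)^p\to g^p$ smoothly, and $T(g+\varepsilon)=T(g)+\varepsilon L_0$. So (2) for $g+\varepsilon$ gives (2) for $g$ in the limit.

Finally, suppose that $g$ has a zero. Then $\operatorname{av}(1/g)=\infty$, so $\delta_g=0$. By (3), the infimum of $\langle\Psi,T(g+\varepsilon)\Psi\rangle$ over unit vectors of $\mathcal D$ is
$$\frac{h-c/24}{\operatorname{av}(1/(g+\varepsilon))}-r_{g+\varepsilon},$$
which tends to $-r_g$. Since $L_0\ge0$ and $\mathcal D$ is a core for $T(g)$, these infima decrease to $\min\operatorname{Sp}T(g)$. ∎

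## 4. Strong locality: proof of (b) and (c)

Let $\mathcal L$ be the algebra of linear maps $\mathcal D\to\mathcal D$ that have a formal adjoint $\mathcal D\to\mathcal D$. Its elements are continuous on $\mathcal D$, by the closed graph theorem. We identify its bounded elements with their extensions to $\mathcal H$. For these, formal commutation is already strong commutation:

> **(∗)** If $x\in\mathcal L$ is bounded and commutes on $\mathcal D$ with $\psi(u)$ for all $u\in C_c^\infty(J)$, then $x\in\mathcal A_\psi(J)'$.

Indeed, taking adjoints shows that $x^*$ has the same property. Since $x$ and $x^*$ are bounded, these relations pass to the closures of the $\psi(u)$, which is what $x\in\mathcal A_\psi(J)'$ means.

**Proposition 2.** *Let $\phi,\psi$ be energy-bounded fields, let $\kappa$ be a linearly energy-bounded field, and let $p\ge1$ be an integer. Suppose that for each smooth $g\ge0$ there is a polynomial $P$ with*
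$$\|\phi(g^p)\Psi\|\le\|P(\kappa(g))\Psi\|\qquad(\Psi\in\mathcal D).$$
*If $\psi$ is relatively local to both $\phi$ and $\kappa$, then $\phi$ and $\psi$ are strongly relatively local.*

*Proof.* Fix disjoint intervals $I,J$, and an even function $\rho\ge0$ in $C_c^\infty(\mathbb R)$ with integral $1$. Put $\hat\rho(\lambda)=\int\rho(t)e^{it\lambda}dt$.

**The cutoff.** Let $0\le g\in C_c^\infty(I)$, and put $A=\phi(g^p)$ and $K=\kappa(g)$. For $\varepsilon>0$ define
$$E_\varepsilon=\hat\rho(\varepsilon K)=\int\rho(t)\,e^{i\varepsilon tK}\,dt .$$
By (F1) and the compact support of $\rho$, we have $E_\varepsilon\in\mathcal L$, and $E_\varepsilon\Psi\to\Psi$ in $\mathcal D$ as $\varepsilon\to0$, for each $\Psi\in\mathcal D$. Since $\hat\rho$ decreases rapidly, $AE_\varepsilon$ is bounded:
$$\|AE_\varepsilon\Psi\|\le\|P(K)\hat\rho(\varepsilon K)\Psi\|\le\sup_{\lambda\in\mathbb R}|P(\lambda)\hat\rho(\varepsilon\lambda)|\;\|\Psi\|.$$

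Let $B=\psi(u)$ with $u\in C_c^\infty(J)$. It commutes with $A$ and $K$ on $\mathcal D$. By (F1), for $\Phi,\Psi\in\mathcal D$,
$$\frac d{dt}\langle e^{itK}\Phi,Be^{itK}\Psi\rangle=\langle e^{itK}\Phi,\,i[B,K]\,e^{itK}\Psi\rangle=0.\tag{4}$$
So $B$ commutes on $\mathcal D$ with $e^{itK}$, hence with $E_\varepsilon$, and hence with $AE_\varepsilon$. By (∗), $AE_\varepsilon\in\mathcal A_\psi(J)'$.

**Removing the cutoff.** Let $y\in\mathcal A_\psi(J)\cap\mathcal L$. Then $yAE_\varepsilon\Psi=AE_\varepsilon y\Psi$ for $\Psi\in\mathcal D$. Letting $\varepsilon\to0$ shows that $y$ commutes with $\phi(g^p)$ on $\mathcal D$.

The functions $g^p$ span $C_c^\infty(I)$. Indeed, given a real $f\in C_c^\infty(I)$, choose $R>\|f\|_\infty$ and $0\le\chi\in C_c^\infty(I)$ equal to $1$ on the support of $f$. Then
$$f=\big(\chi\,(R+f)^{1/p}\big)^p-\big(\chi\,R^{1/p}\big)^p.\tag{5}$$
So $y$ commutes on $\mathcal D$ with $\phi(f)$ for all $f\in C_c^\infty(I)$. By (∗), $y\in\mathcal A_\phi(I)'$.

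**Density.** It remains to see that such $y$ generate $\mathcal A_\psi(J)$. This algebra is generated by the $\mathcal A_\psi(J_0)$ with $\overline{J_0}\subset J$. For $y\in\mathcal A_\psi(J_0)$, the operators
$$y_\varepsilon=\int\rho(t)\,e^{i\varepsilon tL_0}\,y\,e^{-i\varepsilon tL_0}\,dt$$
lie in $\mathcal A_\psi(J)$ for small $\varepsilon$ and converge strongly to $y$. The map $s\mapsto e^{isL_0}y_\varepsilon e^{-isL_0}$ is smooth in norm, because the derivatives fall on $\rho$. Hence $y_\varepsilon$ and $y_\varepsilon^*$ preserve $\mathcal D$, that is, $y_\varepsilon\in\mathcal L$. ∎

**Proof of (b).** For an energy-bounded primary field $\psi$ of dimension $d_\psi$, the commutation relations read
$$[T(g),\psi(u)]=i\,\psi\big(gu'-(d_\psi-1)g'u\big).\tag{6}$$
So $\psi$ is relatively local to $T$, and Proposition 2 applies with $\kappa=T$.

For self-adjointness, let $g\ge0$ be smooth, and put $A=\phi(g^p)$ and $K=T(g)$. These commute by (6), so $A$ commutes with $E_\varepsilon$ by (4). Thus $AE_\varepsilon$ extends to a bounded self-adjoint operator $X_\varepsilon$. If $A^*\Phi=\pm i\Phi$, then
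$$X_\varepsilon\Phi=E_\varepsilon A^*\Phi=\pm iE_\varepsilon\Phi.$$
Both $\langle\Phi,X_\varepsilon\Phi\rangle$ and $\langle\Phi,E_\varepsilon\Phi\rangle$ are real, so both vanish. Letting $\varepsilon\to0$ gives $\Phi=0$. ∎

**Proof of (c).** By (a) and (F3), all generators are energy-bounded. Being vertex operators of one VOA, they are relatively local to each other and to $T$. Let $\phi,\psi$ be two generators.

If $\phi$ is a Virasoro field or a current, Proposition 2 applies with $\kappa=\phi$, $p=1$ and $P(\lambda)=\lambda$. Otherwise $\phi$ has a local energy bound, by hypothesis or by (a), and Proposition 2 applies with $\kappa=T$. So any two generators are strongly relatively local, and (F3) finishes the proof. ∎

**Remark.** We also recover the fact from [CTW] that explains the word "optimal". Suppose that $\|\phi_0\Psi\|\le C_0\|\Psi\|_s$ with $s<p$. Then (1) holds for every $C>0$ once $b$ is large enough. When $g$ has a zero, (2) does not involve $b$, so $\phi(g^p)=0$. By (5) and a partition of unity, $\phi=0$.

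## 5. The $\mathcal W_3$-algebra: proof of (d)

Put $Q=\sum_{k\ge1}L_{-k}L_k$. On each $V_n$ this is a finite sum and a positive operator.

**Lemma 3.** *If the spaces $V_n$ are finite-dimensional, then $Q\le ML_0^3$ with $M=29+c/6$.*

*Proof.* Suppose not. Let $n$ be least such that $Q$ has an eigenvalue $q>Mn^3$ on $V_n$, and let $\Psi$ be a corresponding unit eigenvector. Since $q>0$, we have $n\ge1$. Put $\Psi_j=L_j\Psi\in V_{n-j}$ for $1\le j\le n$, so that $\sum_j\|\Psi_j\|^2=q$. By minimality of $n$,
$$Q\le M(n-j)^3\le(1-j/n)\,q\quad\text{on }V_{n-j}.\tag{7}$$
Since $[L_j,Q]\Psi=(q-Q)\Psi_j$, it follows that
$$\Sigma:=\sum_j\frac1j\langle\Psi_j,[L_j,Q]\Psi\rangle\ \ge\ \frac qn\sum_j\|\Psi_j\|^2=\frac{q^2}n.$$

On the other hand, the Virasoro relations give
$$\begin{aligned}
[L_j,Q]&=\sum_{k\ge1}\big((j+k)L_{j-k}L_k+(j-k)L_{-k}L_{j+k}\big)+\tfrac c{12}(j^3-j)L_j\\
&=\sum_{1\le k\le j}(j+k)L_{j-k}L_k+3j\sum_{k>j}L_{j-k}L_k+\tfrac c{12}(j^3-j)L_j .
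\end{aligned}$$
Insert this into $\Sigma$. The terms with $k=j$ and the central terms contribute at most $(2n+\frac c{12}n^2)q$. The remaining terms $\langle\Psi_j,L_{j-k}\Psi_k\rangle$ have coefficient at most $2$ if $k<j$, and coefficient $3$ if $k>j$. Their absolute values are symmetric in $j$ and $k$. Hence
$$\Sigma\le\Big(2n+\frac c{12}n^2\Big)q+5\sum_k\sum_{j>k}|\langle\Psi_j,L_{j-k}\Psi_k\rangle|.$$

By Cauchy–Schwarz and (7), the inner sum is at most $q^{1/2}\langle\Psi_k,Q\Psi_k\rangle^{1/2}\le q\|\Psi_k\|$. By Cauchy–Schwarz again, $\sum_k\|\Psi_k\|\le\sqrt{nq}$. Therefore
$$\frac{q^2}{n}\le\Big(2n+\frac c{12}n^2\Big)q+5q\sqrt{nq}.$$
Divide by $qn^2$ and put $x=q/n^3$. This gives
$$x\le2+\frac c{12}+5\sqrt x\le2+\frac c{12}+\frac{x+25}2 .$$
So $x\le M$, a contradiction. ∎

**Proof of (d).** We use only the following features of a unitary lowest weight representation of the $\mathcal W_3$-algebra [CTW2]. The spaces $V_n$ are finite-dimensional, and $W$ is a hermitian primary field of dimension $3$. The commutator $[W_1,W_{-1}]$ is a linear combination of $L_0$ and $\Lambda_0=2Q+L_0^2+\frac15L_0$. Below, $C$ denotes constants that may change from line to line.

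Let $w_n$ be the norm of $W_1:V_n\to V_{n-1}$. Taking adjoints, $w_{n+1}$ is the norm of $W_{-1}$ on $V_n$. We have
$$\|W_{-1}\Psi\|^2=\|W_1\Psi\|^2+\langle\Psi,[W_1,W_{-1}]\Psi\rangle,$$
so Lemma 3 gives $w_{n+1}^2\le w_n^2+C(n+1)^3$. As $w_h=0$, we get $w_n\le C(n+1)^2$. The spaces $W_1V_n$ are mutually orthogonal, so $\|W_1\Psi\|\le C\|\Psi\|_2$. The identities $3W_0=[W_1,L_{-1}]$ and $2kW_k=[L_k,W_0]$ now show that $W$ is energy-bounded.

To pass from $W_1$ to $W_0$ without losing a degree, apply (F2) with $\gamma(\theta)=\theta+\frac12\sin\theta$. Then $UW_1U^*=W(f)$, where $f=(\gamma'^2e^{i\theta})\circ\gamma^{-1}$, and
$$\operatorname{av}(f)=\operatorname{av}\big((1+\tfrac12\cos\theta)^3e^{i\theta}\big)>0.$$
Also $U(L_0+1)U^*=T(G)+a$ for a smooth function $G$ and a constant $a$. The linear energy bound gives $\|T(G)\Psi\|_s\le C\|\Psi\|_{s+1}$ for $s=0,1$. Therefore
$$\|W(f)\Psi\|=\|W_1U^*\Psi\|\le C\|(T(G)+a)^2\Psi\|\le C\|\Psi\|_2 .$$
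The same bound holds for $e^{itL_0}W(f)e^{-itL_0}$, and hence for its mean over $t\in[0,2\pi]$, which is $\operatorname{av}(f)\,W_0$. Thus $\|W_0\Psi\|\le C\|\Psi\|_2$, which is the optimal bound for $d=3$.

The VOA $\mathcal W_{3,c}$ is generated by its Virasoro field and $W$. So, when it is unitary, it is strongly local by (c). ∎

## References

- **[CKLW]** S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018), no. 1213.
- **[CTW]** S. Carpi, Y. Tanimoto, M. Weiner, *Local energy bounds and strong locality in chiral CFT*, Comm. Math. Phys. 390 (2022), 169–192; arXiv:2103.16475.
- **[CTW2]** S. Carpi, Y. Tanimoto, M. Weiner, *Unitary representations of the $\mathcal W_3$-algebra with $c\ge2$*, Transform. Groups 28 (2023), 561–590; arXiv:1910.08334.
- **[DF]** W. Driessler, J. Fröhlich, *The reconstruction of local observable algebras from the Euclidean Green's functions of relativistic quantum field theory*, Ann. Inst. H. Poincaré A 27 (1977), 221–236.
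- **[FH]** C. J. Fewster, S. Hollands, *Quantum energy inequalities in two-dimensional conformal field theory*, Rev. Math. Phys. 17 (2005), 577–612.
- **[GW]** R. Goodman, N. R. Wallach, *Projective unitary positive-energy representations of $\mathrm{Diff}(S^1)$*, J. Funct. Anal. 63 (1985), 299–321.
- **[HT]** A. G. Henriques, J. E. Tener, *Integrable VOAs*, arXiv:2612.14770.
- **[OAI]** OpenAI, *Strongly rational unitary vertex operator algebras and conformal nets*, preprint, September 2026, github.com/openai/math.
- **[Te]** J. E. Tener, *Geometric realization of algebraic conformal field theories*, Adv. Math. 349 (2019), 488–563.
- **[TL]** V. Toledano Laredo, *Integrating unitary representations of infinite-dimensional Lie groups*, J. Funct. Anal. 161 (1999), 478–508.
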